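\documentclass{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ent}{Ent}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{{\mathbb D}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\hoh}{{\dot H^{1/2}}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\J}{{\mathcal J}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\dt}{\tfrac{d\theta}{2\pi}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Strong Szeg\H{o} theorems for Jacobi matrices with any power weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ryckman's strong Szeg\H{o} theorem identifies the spectral measures of the
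Jacobi matrices for which the tails of $\sum b_k$ and $\sum(a_k^2-1)$ are
square summable with weight $n$. We extend this equivalence to the weight
$n^s$ for every $s>0$. For $s<1$ the tails are allowed an additional term of
weighted bounded variation; we show that without it the class is not even
stable under multiplication of the measure by a positive linear function. In
this range there may be singular spectrum and infinitely many eigenvalues,
and we find the exact condition on the positions and weights of the
eigenvalues.
\end{abstract}

\maketitle

\section{Introduction}

We first fix notation. Throughout, $J$ is a bounded Jacobi matrix on
$l^2(\N)$ with diagonal entries $b_n\in\R$ and off-diagonal entries $a_n>0$,
and $\nu$ is its spectral measure for the first coordinate vector. When the
series converge, put
$$\lambda_n=-\sum_{k>n}b_k,\qquad \kappa_n=-\sum_{k>n}(a_k^2-1).$$
The space $l^p_s$ is defined by $\sum(1+|n|)^s|x_n|^p<\infty$, and $bv_s$
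consists of the sequences $x_n\to0$ with $(x_{n+1}-x_n)\in l^1_s$. For
$s\ge1$ we have
\begin{equation}\label{tails}
\sum_{n\ge0}(1+n)^s\Bigl(\sum_{k\ge n}|q_k|\Bigr)^2
\le\|q\|_{l^1_s}\sum_{n\ge0}\sum_{k\ge n}|q_k|\le\|q\|_{l^1_s}^2,
\end{equation}
so $l^2_s+bv_s=l^2_s$ in that range. A function on $\partial\D$ lies in
$H^{s/2}$ if $\hat f\in l^2_s$, and $\|f\|_\hoh^2=\sum|k||\hat f(k)|^2$.

Suppose that $\sigma_{ess}(J)=[-2,2]$. List the eigenvalues outside $[-2,2]$
as
$$E_j=z_j+z_j^{-1},\qquad z_j=\pm e^{-t_j},\qquad t_1\ge t_2\ge\dots>0,$$
so that $t_j$ is comparable to $(|E_j|-2)^{1/2}$, and set
$$\nu_j=\nu(\{E_j\}),\qquad
\delta_j=\prod_{i\ne j}\Bigl|\frac{z_i-z_j}{1-z_iz_j}\Bigr|.$$
Let $\nu^\circ$ be the restriction of $\nu$ to $[-2,2]$, and $J^\circ$ the
Jacobi matrix of its normalization. There is a unique conjugation-invariant
measure $d\mu=w\dt+d\mu_{sing}$ on $\partial\D$ whose image under
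$x=2\cos\theta$ is $\nu^\circ$; we write $\nu^\circ=Sz(\mu)$.

For $s\ge1$ we say that $\nu^\circ\in\W_s$ if, for one of the four choices of
signs,
\begin{equation}\label{forms}
d\nu^\circ=(2-x)^{\pm1/2}(2+x)^{\pm1/2}v_0(x)\,dx,\qquad
\log v_0(2\cos\theta)\in H^{s/2}.
\end{equation}
For $0<s<1$ we interpolate, in the manner of Peetre's $K$-method, between the
Szeg\H{o} condition and the strong Szeg\H{o} condition. Let
$\Ent(\mu)=\log\mu(\partial\D)-\int\log w\,\dt\in[0,\infty]$ and
\begin{equation}\label{Kdef}
K(n,\mu)=\inf_{V}\Bigl\{n\Ent(e^{-V}\mu)+\|V\|_\hoh^2
+\int(|V'|-n)_+\dt\Bigr\},
\end{equation}
where $V$ runs over the real $C^1$ functions on $\partial\D$. We say that
$\nu^\circ\in\W_s$ if
$$\sum_{n\ge1}n^{s-2}K(n,\mu)<\infty.$$

We prove the following.

\begin{theorem}\label{main}
For every $s>0$, these two conditions on $J$ are equivalent:
\begin{enumerate}
\item The sequences $\lambda$ and $\kappa$ exist and belong to $l^2_s+bv_s$.
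\item $\sigma_{ess}(J)=[-2,2]$, $\nu^\circ\in\W_s$, and
\begin{equation}\label{ev}
\sum_j\bigl(|E_j|-2\bigr)^{\frac{1-s}2}
\Bigl(\log\frac1{\nu_j\delta_j}\Bigr)^s<\infty.
\end{equation}
\end{enumerate}
\end{theorem}

We write $J\in\J_s$ when (1) holds. If $s\ge1$, then (1) reads
$\lambda,\kappa\in l^2_s$, and \eqref{ev} says that there are finitely many
$E_j$. So the case $s=1$ is exactly the theorem of Ryckman \cite{R1}.

The main case is $0<s<1$. Here the discrete spectrum may be infinite, and its
weights and spacings both matter. The class $\W_s$ contains measures with a
singular part, but if $\mu_{sing}=0$ and $\log w$ is bounded, then
$\nu^\circ\in\W_s$ means just $\log w\in H^{s/2}$ (Lemma \ref{bounded}). The
theorem also tells us which discrete spectra occur.

\begin{corollary}\label{cor}
Let $0<s<1$. Distinct points $E_j\in\R\setminus[-2,2]$ with
$|E_j|\downarrow2$ form the discrete spectrum of some $J\in\J_s$ if and only
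if
\begin{equation}\label{ev2}
\sum_jt_j^{1-s}\bigl(1+\log(1/\delta_j)\bigr)^s<\infty.
\end{equation}
In that case $\sum_jj^s(|E_j|-2)^{(1-s)/2}<\infty$.
\end{corollary}

For $s<1$, condition (2) is of course necessary for
$\lambda,\kappa\in l^2_s$. We do not characterize this smaller class, and the
next result shows that it has no description of the same kind, even if
$a_k^2-1$ is replaced by $\log a_k$.

\begin{proposition}\label{examples}
Let $0<s<1$, and put $\kappa_n'=-\sum_{k>n}\log a_k^2$.
\begin{enumerate}
\item There is a $J$ with $\|J\|\le3$ and $\lambda,\kappa\in l^2_s$ such that
the Jacobi matrix of the measure $(4-x)\,d\nu$ has $\kappa\notin l^2_s$.
\item There is a $J$ with $\lambda,\kappa'\in l^2_s$ such that $J^\circ$ has
$\kappa'\notin l^2_s$.
\end{enumerate}
\end{proposition}

The closest earlier results are \cite{R1} and its companion \cite{R2}, which
treats $\lambda,\kappa$ in $l^2_1\cap l^1$ or in $l^1_s$ with $s\ge1$. See
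also \cite{GKY} for scattering in $\J_1$ and \cite{GI} for weighted $l^1$
classes. In all of these the discrete spectrum is finite. The sum rules of
\cite{KS,PY,SZ} allow infinitely many eigenvalues, but do not see $\nu_j$ or
$\delta_j$. For half-line Schr\"odinger operators with
$\int x^s|V|\,dx<\infty$, the analog of $\sum t_j^{1-s}<\infty$ is proved in
\cite{EF}.

We will need three known results. For a measure on the line or the circle,
let $h_k$ be the squared norm of the monic orthogonal polynomial of degree
$k$, and let $D_n=h_0\cdots h_{n-1}$ be the Gram determinant of the first $n$
monomials. If $h_k\to h_\infty\in(0,\infty)$, put
$$F_n=\log(D_n/h_\infty^n)=\sum_{k<n}\log(h_k/h_\infty).$$
This does not depend on the normalization of the measure. On the circle, with
Verblunsky coefficients $\alpha_l$,
$$F_n(\mu)=\sum_{k<n}T_k,\qquad T_k=-\sum_{l\ge k}\log(1-|\alpha_l|^2),$$
and we keep this definition when the $T_k$ are infinite.

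\begin{theorem}[Szeg\H{o}, Golinskii--Ibragimov; see \cite{Simon}]\label{GI}
For a finite measure $\mu$ on $\partial\D$ with infinite support,
$T_0=\Ent(\mu)$. If $d\mu=e^V\dt$ with $V\in H^{1/2}$, then
$\sum_kT_k=\frac12\|V\|_\hoh^2$.
\end{theorem}

\begin{theorem}[The $C_0$ sum rule \cite{KS,PY,SZ}]\label{C0}
Suppose $\sigma_{ess}(J)=[-2,2]$ and $\sum t_j<\infty$. Then $\sum\log a_n$
converges if and only if $\log w\in L^1$, and in that case
$$h_\infty(\nu)=\prod_na_n^2=2\exp\Bigl(\int\log w\,\dt+2\sum_jt_j\Bigr).$$
\end{theorem}

\begin{theorem}[Geronimus relations; see \cite{R1,Simon}]\label{Ger}
If $\nu=Sz(\mu)$ and $\alpha_{-1}=-1$, then for $n\ge0$
\begin{align*}
a_{n+1}^2&=(1-\alpha_{2n-1})(1-\alpha_{2n}^2)(1+\alpha_{2n+1}),\\
b_{n+1}&=(1-\alpha_{2n-1})\alpha_{2n}-(1+\alpha_{2n-1})\alpha_{2n-2}.
\end{align*}
Thus each of $a_{n+1}^2-1$ and $b_{n+1}$ equals $\pm(\alpha_{k+2}-\alpha_k)$,
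with $k-2n$ fixed, plus a fixed polynomial in
$\alpha_k,\alpha_{k+1},\alpha_{k+2}$ without constant or linear terms. The
last statement also holds if $\nu$ is a multiple of $(2\pm x)Sz(\mu)$ or
$(4-x^2)Sz(\mu)$.
\end{theorem}

Here is the plan for $s<1$. In \cite{R1} the eigenvalues are removed one by
one, by double commutation. We have to remove infinitely many, and we do so
all at once by comparing determinants. The outcome is

\begin{proposition}\label{split}
Let $0<s<1$ and $\sigma_{ess}(J)=[-2,2]$. Then $J\in\J_s$ if and only if
$J^\circ\in\J_s$ and \eqref{ev} holds.
\end{proposition}

The matrix $J^\circ$ can be transferred to the circle, where we use a
finite-$n$ form of Theorem \ref{GI}.\footnote{The decay of $T_k$ is a
classical topic in prediction theory, studied by Ibragimov and Golinskii
among others; see \cite{BG,Gol}. For the functional $\Ent$ compare
\cite{BD}.}

\begin{proposition}\label{circle}
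There is an absolute constant $C$ such that
$C^{-1}K(n,\mu)\le F_n(\mu)\le CK(n,\mu)$ for all $n\ge1$ and all finite
measures $\mu$ on $\partial\D$ with infinite support.
\end{proposition}

Proposition \ref{circle} is proved in Section 2. Section 3 describes $\J_s$
through $F_n(\nu)$ and the eigenvalues of truncations of $J$. Section 4 shows
that \eqref{ev} is necessary, Section 5 proves Proposition \ref{split}, and
Section 6 completes the case $s<1$. Section 7 treats $s\ge1$, and Section 8
contains the two examples.

We write $x\lesssim y$ for $x\le Cy$, and $x\asymp y$ if also $y\lesssim x$.
Constants are absolute in Section 2; afterwards they may depend on $J$ and
$s$.

\section{Toeplitz determinants}

We will use the inequality
\begin{equation}\label{submult}
\det(1+A+B)\le\det(1+A)\det(1+B)\qquad(A,B\ge0)
\end{equation}
and two lemmas on the interval $I_0=[-\frac18,\frac18]$. For
$\zeta\in I_0^k$ put
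$$\mathcal I(\zeta)=\sum_{i<j}\log\frac1{2|\zeta_i-\zeta_j|}
\ge\binom k2\log2.$$

\begin{lemma}\label{local}
Let $\mathcal H$ be a finite-dimensional Hilbert space of functions analytic
on $\overline\D$, with $\max_{\overline\D}|f|^2\le B\|f\|^2$. Let $\sigma$ be
a finite measure on $I_0$, and define $Y$ on $\mathcal H$ by
$\langle f,Yf\rangle=\int|f|^2d\sigma$. Then
$$\det(1+Y)\le\sum_{k\ge0}\frac{(2B)^k}{k!}\int e^{-2\mathcal I}\,d\sigma^k.$$
In particular, $\log\det(1+Y)\lesssim\log^2(2+B\sigma(I_0))$.
\end{lemma}

\begin{proof}
If $\mathcal K$ is the reproducing kernel of $\mathcal H$, then
$$\det(1+Y)=\sum_k\frac1{k!}\int\det[\mathcal K(\zeta_i,\zeta_j)]\,d\sigma^k.$$
The inclusion of $\mathcal H$ in the Hardy space has norm at most $B^{1/2}$,
so $[\mathcal K(\zeta_i,\zeta_j)]\le B[(1-\zeta_i\zeta_j)^{-1}]$ as matrices.
By Cauchy's formula,
$$\det\Bigl[\frac1{1-\zeta_i\zeta_j}\Bigr]
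=\prod_i\frac1{1-\zeta_i^2}
\prod_{i<j}\Bigl(\frac{\zeta_i-\zeta_j}{1-\zeta_i\zeta_j}\Bigr)^2
\le2^ke^{-2\mathcal I}.$$
The last claim follows because the series is at most
$e\sup_k(2B\sigma(I_0))^k2^{-k(k-1)}$.
\end{proof}

\begin{lemma}\label{fekete}
Let $W\in C^1(I_0)$ be real, let $A\ge1$, and suppose
$$\int_{I_0}\bigl(W^2+|W'|\bigr)dx
+\iint_{I_0^2}\frac{|W(x)-W(y)|^2}{|x-y|^2}\,dx\,dy\le A.$$
Then $\sum_iW(\zeta_i)\le\mathcal I(\zeta)+CA$ for all $k$ and
$\zeta\in I_0^k$.
\end{lemma}

\begin{proof}
As $\sup|W|\lesssim A$, we may assume $k\ge2$ and $\zeta_1<\dots<\zeta_k$.
Let $\sigma_i$ be the uniform probability measure on
$[\zeta_i,\zeta_{i+1}]$, and $\sigma=\sum_{i<k}\sigma_i$. The bound on
$\int|W'|$ gives $\sum W(\zeta_i)\le\int W\,d\sigma+CA$. For $i\le j$,
$$\iint\log\frac1{|x-y|}\,d\sigma_i(x)\,d\sigma_j(y)
\le\log\frac1{\zeta_{j+1}-\zeta_i}+C.$$
For $i=j$ this follows by scaling. For $i<j$, write
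$x=\zeta_{i+1}-p(\zeta_{i+1}-\zeta_i)$ and $y=\zeta_j+q(\zeta_{j+1}-\zeta_j)$,
and use $y-x\ge\min(p,q)(\zeta_{j+1}-\zeta_i)$.

The kernel of $(1-\partial^2)^{-1/2}$ is $O(\log(1/|x-y|))$ on $I_0^2$, so
$\|\sigma\|^2_{H^{-1/2}(\R)}\lesssim\mathcal I+k^2\lesssim\mathcal I$. Also,
$W$ has an extension with $\|W\|^2_{H^{1/2}(\R)}\lesssim A$. Hence
$\int W\,d\sigma\le C(A\mathcal I)^{1/2}\le\mathcal I+C'A$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{circle}]
Both sides are infinite unless $\log w\in L^1$, which we now assume.

\underline{Step 1}: $K\lesssim F_n$. Let $\varphi_k$ be the orthonormal
polynomial of degree $k\ge1$, and put $g=\log\varphi_k^*$ and
$V=-\log|\varphi_k|^2=-2\re g$. We claim that
\begin{equation}\label{pointwise}
|V'(\theta)|\le C_0k+C_0\int_0^1|g'(re^{i\theta})|^2r\,dr
\end{equation}
with an absolute $C_0>1$. Fix $\theta$. Since $\varphi_k^*$ has no zeros in
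$\overline\D$, there are $\zeta_j\in\D$ with
$$\Psi(r):=k-re^{i\theta}g'(re^{i\theta})=\sum_{j=1}^k\frac1{1-r\zeta_j}.$$
Put $d_j=|1-\zeta_j|$ and $y=1-r\le1/k$. Then $y\le|1-r\zeta_j|\le d_j+y$,
and the $j$th term of $\Psi(r)$ has real part at least $y|1-r\zeta_j|^{-2}$.
Consequently
\begin{gather*}
|\Psi(1)-\Psi(r)|\le\sum_j\frac y{d_j|1-r\zeta_j|}
\le\sum_{d_j\le1/k}\frac1{d_j}+2\re\Psi(r),\\
\int_{1-1/k}^1(\re\Psi)^2dr
\ge\sum_{d_j\le1/k}\int_0^{d_j}\frac{y^2\,dy}{(2d_j)^4}
=\frac1{48}\sum_{d_j\le1/k}\frac1{d_j}.
\end{gather*}
Using $|\Psi(r)|\le k+|\Psi(r)|^2/k$ and averaging in $r$, we get
$|\Psi(1)|\le3k+51\int_{1-1/k}^1|\Psi|^2dr$. This gives \eqref{pointwise},
which is also trivially true for $k=0$.

Take $k=\lfloor n/C_0\rfloor<n$. Then \eqref{pointwise} yields
$\int(|V'|-n)_+\dt\lesssim\|V\|_\hoh^2$. The Bernstein--Szeg\H{o} measure
$e^V\dt$ has coefficients $\alpha_0,\dots,\alpha_{k-1},0,0,\dots$, so
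$\|V\|_\hoh^2\le2F_n(\mu)$ by Theorem \ref{GI}. Finally,
$n\Ent(e^{-V}\mu)=nT_k\le C_0(k+1)T_k\le C_0F_n(\mu)$.

\underline{Step 2}: a reference measure. For the converse fix $V$, and let
$\Lambda$ be the expression in braces in \eqref{Kdef}. Adding a constant to
$V$, we may assume that $\mu'=e^{-V}\mu$ is a probability measure. We must
show $F_n(\mu)\lesssim\Lambda$. The function
$$u(\theta)=\hat V(0)+2\sum_{k\ge1}\hat V(k)e^{ik\theta-100k/n}$$
is analytic for $\im\theta>-100/n$, and its Dirichlet integral over one
period of this half-plane is $2\pi\|V\|_\hoh^2$. For real $\theta$ put
$U=\re u$ and $W=V-U$. Then $\int W\dt=0$ and
$\|W\|_\hoh^2+n\int W^2\dt\lesssim\Lambda$.

Cut the circle into $n$ equal half-open arcs $I$ with centers $\theta_I$. In
the variable $\zeta=n(\theta-\theta_I)/(8\pi)$, the closure of $I$ becomes
$I_0$. Set $\eta_I=\max_{|\zeta|\le2}|u-u(\theta_I)|$ and
$$A_I=\eta_I^2+\int_I\bigl(nW^2+(|V'|-n)_+\bigr)d\theta
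+\iint_{I^2}\frac{|W(x)-W(y)|^2}{|x-y|^2}\,dx\,dy.$$
Now $\eta_I^2$ is controlled by the Dirichlet integral of $u$ over
$|\zeta|\le3$, and these discs have bounded overlap. So
$\sum_IA_I\lesssim\Lambda$. By Cauchy's estimate $|U'|\lesssim n\eta_I$ on
$I$, whence $\int_I|W'|\,d\theta\lesssim1+A_I$.

Let $d\mu_0=e^U\dt$, and let $\mathcal H$ be the space of polynomials of
degree less than $n$ with the norm of $L^2(\mu_0)$. For $P\in\mathcal H$, the
mean of $|Pe^{u/2}|^2$ over each line $\im\theta=y\ge0$ is at most $\|P\|^2$.
The same holds for the reversed polynomial, which controls $P$ on the line
$\im\theta=-y$ up to a factor $e^{ny}$. Integrating over $|\zeta|\le2$ and
using the sub-mean value property, we find
\begin{equation}\label{pointeval}
\max_{|\zeta|\le1}|P(e^{i\theta})|^2\le Cne^{\eta_I-U(\theta_I)}\|P\|^2.
\end{equation}
Let $\varphi_k$ now be orthonormal for $\mu_0$, and put
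$\rho=\frac1ne^U\sum_{k<n}|\varphi_k|^2$. Then $\int\rho\,\dt=1$, and
$\rho\lesssim e^{2\eta_I}$ on $I$ by \eqref{pointeval}. By concavity of the
logarithm and Theorem \ref{GI},
\begin{equation}\label{rho}
n\int(\rho-1-\log\rho)\dt\le-\sum_{k<n}\int\log(e^U|\varphi_k|^2)\dt
=F_n(\mu_0)\le\Lambda.
\end{equation}

Call $I$ \emph{bad} if $A_I>1$, and let $\Omega$ be the union of the bad
arcs, so that $n|\Omega|\lesssim\Lambda$. Let $X$ and $Y_I$ be the operators
on $\mathcal H$ with quadratic forms $\int_{\Omega^c}|P|^2d\mu$ and
$\int_I|P|^2d\mu$, and let $Y=\sum_{I\text{ bad}}Y_I$. Then
$$F_n(\mu)=F_n(\mu_0)+n\Ent(\mu')+\log\det(X+Y).$$
Concavity of $\log\det$ and \eqref{submult} give
\begin{align*}
\log\det(X+Y)&\le\log\det(1+Y)+\tr\bigl((1+Y)^{-1}(X+Y)\bigr)-n\\
&\le\tr X-n+2\sum_{I\text{ bad}}\log\det(1+Y_I).
\end{align*}
It remains to bound the last line by $C\Lambda$.

\underline{Step 3}: the good arcs. If $\phi$ is a real Borel function with
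$|\phi|\le C_1$, then
\begin{equation}\label{gibbs}
\int\phi\,d\mu'\le\int\phi\,\dt+2C_1\Ent(\mu')+\frac1{2C_1}\int\phi^2\dt.
\end{equation}
Indeed, for $\psi=\phi/(2C_1)$ Jensen's inequality gives
$$-\int\psi\,d\mu'\ge\log\int(1-\psi)\,d\mu'\ge\int\log(1-\psi)\dt-\Ent(\mu'),$$
and $\log(1-\psi)\ge-\psi-\psi^2$. Taking $\phi=1_\Omega$ shows that
$n\mu'(\Omega)\lesssim\Lambda$.

Next take $\phi=(\rho e^W-1)1_{\Omega^c}$, so that
$\tr X-n\le n\int\phi\,d\mu'$. On $\Omega^c$ both $\rho$ and $W$ are bounded
by absolute constants. Hence, on that set,
$$\phi=\rho-1+W+O\bigl((\rho-1)^2+W^2\bigr),\qquad
(\rho-1)^2\lesssim\rho-1-\log\rho.$$
Moreover
$\int_{\Omega^c}(\rho-1+W)=\int_\Omega(1-\rho-W)\le\int_\Omega(2+W^2)
\lesssim\Lambda/n$. So \eqref{rho} and \eqref{gibbs} give
$\tr X-n\le C\Lambda$.

\underline{Step 4}: the bad arcs. Apply Lemma \ref{local} to $Y_I$, with $B$
given by \eqref{pointeval}. On $I$ we have
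$B\,d\mu\le Cne^{2\eta_I+W}d\mu'$. By Lemma \ref{fekete}, the $k$th term of
the series is at most
$$\frac{(n\mu'(I))^k}{k!}\exp\Bigl(k(C+2\eta_I)-\binom k2\log2+CA_I\Bigr)
\le\frac{(n\mu'(I))^k}{k!}e^{C'A_I}.$$
Thus $\log\det(1+Y_I)\le n\mu'(I)+C'A_I$, and the sum over bad arcs is
$O(\Lambda)$.
\end{proof}

\section{The Jacobi parameters}

In Sections 3--6 we assume $0<s<1$. Let $X_s$ be the space of sequences
$\xi_n-\xi_{n-1}+q_n$ with $\xi\in l^2_s$ and $q\in l^1_s$. Then $J\in\J_s$
means $b,\,a^2-1\in X_s$. Since $X_s\subset l^2_s$ and
$l^2_s\cdot l^2_s\subset l^1_s$, we may replace $a^2-1$ here by $a-1$ or
$\log a$.

Let $J^{(n)}$ be $J$ with its first $n$ rows and columns deleted, and put
$\E_n=\sum_jt_j(J^{(n)})$. This is nonincreasing in $n$.

\begin{proposition}\label{class}
$J\in\J_s$ if and only if $\sigma_{ess}(J)=[-2,2]$, the series
$\sum\log a_n$ converges, and
\begin{equation}\label{two}
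\E_0+\sum_{n\ge1}n^{s-1}\E_n<\infty,\qquad
\sum_{n\ge1}n^{s-2}F_n(\nu)_+<\infty.
\end{equation}
If $\nu=Sz(\mu)$, these conditions are also equivalent to $\alpha\in l^2_s$.
\end{proposition}

The proof adapts two known devices.\footnote{For the summation by parts in
Step 1 see \cite{DHS}. Intervals adapted to the local size of the
eigenvalues, as in Step 3, are used in \cite{DR} to write a potential as a
derivative plus a remainder.}

\begin{proof}
\underline{Step 1}: necessity. Let $J\in\J_s$, and let $J_0$ be the free
Jacobi matrix. Then $J-J_0$ is compact and $\sum\log a_n$ converges. The
sequence $\log(h_k/h_\infty)=-\sum_{l>k}\log a_l^2$ lies in $l^2_s+bv_s$,
which is contained in $l^1_{s-1}$ because $0<s<1$. This gives the second half
of \eqref{two}.

For real $f\in l^2(\N)$, with $f_0=0$, we have
$\langle f,(2-J_0)f\rangle=\sum_{n\ge0}(f_{n+1}-f_n)^2$ and
\begin{align*}
\sum(\xi_n-\xi_{n-1})f_n^2&=\sum\xi_n(f_n+f_{n+1})(f_n-f_{n+1}),\\
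\sum(\xi_n-\xi_{n-1})f_nf_{n+1}&=\sum\xi_nf_{n+1}(f_n-f_{n+2}).
\end{align*}
Apply these to $b$ and $a-1$, use Cauchy--Schwarz, and repeat after
conjugating by $(-1)^n$. We obtain a sequence $0\le Q\in l^1_s$ with
\begin{equation}\label{form}
2\mp J\ge\tfrac12(2\mp J_0)-Q.
\end{equation}
By \cite{HS}, the eigenvalues of $J_0+q$ outside $[-2,2]$ obey
$\sum(E^2-4)^{1/2}\le\sum|q_k|$ for every real $q\in l^1$. So the min-max
principle gives
\begin{equation}\label{EQ}
\E_n\lesssim\sum_{k>n}Q_k,
\end{equation}
and the first half of \eqref{two} follows.

\underline{Step 2}: the case $\nu=Sz(\mu)$. If $\alpha\in l^2_s$ then
$J\in\J_s$ by Theorem \ref{Ger}. Conversely, suppose that $\sum\log a_n$
converges and that the second half of \eqref{two} holds. By Theorem
\ref{Ger}, $h_k(\nu)=2(1+\alpha_{2k-1})\prod_{l\le2k-2}(1-\alpha_l^2)$ for
$k\ge1$. Hence $\alpha\in l^2$ and
\begin{equation}\label{hT}
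\log\bigl(h_k(\nu)/h_\infty(\nu)\bigr)=\log(1+\alpha_{2k-1})+T_{2k-1}.
\end{equation}
Summing over $k<n$,
$$F_n(\nu)\ge\sum_{l=1}^{2n-3}\bigl(\tfrac12l\alpha_l^2-C|\alpha_l|\bigr)-C
\ge\tfrac14\sum_{l=1}^{2n-3}l\alpha_l^2-C'\log(2n).$$
Multiplying by $n^{s-2}$ and summing shows that $\alpha\in l^2_s$.

\underline{Step 3}: sufficiency in general. Let $r_k$ be the largest integer
$r\in[1,\lceil k/2\rceil]$ such that the compression of $J$ to
$\{l:|l-k|<r\}$ has norm at most $2+\|J\|r^{-2}$. Then $|r_{k+1}-r_k|\le1$.

Put $n_1=1$, $\ell_i=\max(1,\lfloor r_{n_i}/2\rfloor)$ and
$n_{i+1}=n_i+\ell_i$. On $[n_i,n_{i+1}]$ let $\chi_i(k)$ and $\chi_{i+1}(k)$
be the cosine and sine of $\pi(k-n_i)/(2\ell_i)$, and let the other $\chi$'s
vanish. Then $\sum\chi_i^2=1$, and $\chi_i$ is supported in
$|k-n_i|<r_{n_i}$, where $r_k\le2r_{n_i}$. Also $r_k\le4\ell_i$ on
$[n_i,n_{i+1}]$. So the IMS identity
$$\langle f,Jf\rangle=\sum_i\langle\chi_if,J\chi_if\rangle
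+\sum_{k,i}a_k\bigl(\chi_i(k+1)-\chi_i(k)\bigr)^2f_kf_{k+1}$$
gives $-2d\le J\le2d$, where $d$ is multiplication by $d_k=1+Cr_k^{-2}$.

We claim that
\begin{equation}\label{rsum}
\sum_{k\ge n}r_k^{-2}\lesssim n^{-1}+\E_{\lfloor n/2\rfloor}.
\end{equation}
The indices with $r_k=\lceil k/2\rceil$ contribute $O(1/n)$. Take any finite
set of the other $k\ge n$. Going through it in order of increasing $r_k$,
select $k$ whenever $[k-r_k-1,k+r_k+1]$ misses the corresponding intervals of
the indices already selected. For each $k$ in the set there is then a
selected $c$ with $r_c\le r_k$ and $|k-c|\le4r_k$. Therefore
$\sum_kr_k^{-2}\lesssim\sum_cr_c^{-1}$. By maximality of $r_c$, there is a
unit vector $f_c$ supported in $[c-r_c,c+r_c]$ with
$|\langle f_c,Jf_c\rangle|>2+\|J\|(r_c+1)^{-2}$. These supports lie to the
right of $\lfloor n/2\rfloor$, and no two meet or are adjacent. By min-max,
$\sum_cr_c^{-1}\lesssim\E_{\lfloor n/2\rfloor}$, which proves \eqref{rsum}.

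By \eqref{two} and \eqref{rsum}, $d-1\in l^1_s$. The Jacobi matrix
$J'=d^{-1/2}Jd^{-1/2}$ has norm at most $2$, and both $b'-b$ and
$\log a'-\log a$ lie in $l^1_s$. Now
$F_n(\nu)=-\sum_l\min(l,n)\log a_l^2$ and
$\sum_nn^{s-2}\min(l,n)\asymp l^s$. So $J'$ satisfies the hypotheses of Step
2. Hence $J'\in\J_s$, and therefore $J\in\J_s$.
\end{proof}

Next we bound the orthonormal polynomials $p_k$ of $\nu$ and the counting
function
$$H_n=\#\{j:t_j\ge j/n\}.$$

\begin{lemma}\label{growth}
If $J\in\J_s$, there is a nondecreasing sequence $g_n\ge\log(2n)$ with
$\sum n^{s-2}g_n^2<\infty$ such that $H_n\lesssim g_n$ and
$$|p_k(z+z^{-1})|\le e^{g_n}|z|^{-k}\qquad(k\le n,\ 0<|z|\le1).$$
In particular, $|p_k(E)|\le\exp(g_n+n|E\mp2|^{1/2})$ for $k\le n$ and all
complex $E$.
\end{lemma}

\begin{proof}
The last statement follows from the preceding one, since
$|z+z^{-1}\mp2|\ge\log^2|z|$. By the maximum principle it suffices to bound
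$p_k(x)$ for $x\in[-2,2]$. We treat $x\in[0,2]$; the other half follows on
replacing $b$ by $-b$. As $\prod a_n$ converges, we may work with the monic
polynomials $P_n$.

Put $c_n=a_{n-1}^2-1$ and write $b_n+c_n=\xi_n-\xi_{n-1}+q_n$ with
$\xi\in l^2_s$ and $q\in l^1_s$. In terms of $\Delta_n=P_n-P_{n-1}$ and
$Y_n=\Delta_n+\xi_nP_n$, the recurrence for $n\ge2$ reads
\begin{align*}
\Delta_n&=Y_{n-1}-(2-x+q_n+\xi_n)P_{n-1}+c_n\Delta_{n-1},\\
Y_n&=Y_{n-1}-(2-x+q_n)P_{n-1}+c_n\Delta_{n-1}+\xi_n\Delta_n.
\end{align*}
Enlarge $Q\in l^1_s$ in \eqref{form} so that
$Q_n\ge\xi_n^2+\xi_{n-1}^2+c_n^2+|q_n|$. Given $0<\tau\le1$, let
$\omega^2=\max(2-x,\tau^2)$ and
$$\|(P,Y)\|_\omega^2=Y^2-\omega^2PY+\omega^2P^2\asymp Y^2+\omega^2P^2.$$
This norm is preserved by $(P,Y)\mapsto(P+Y-\omega^2P,\,Y-\omega^2P)$. If
$\|(P_{n-1},Y_{n-1})\|_\omega=1$, then $|P_{n-1}|\lesssim1/\omega$ and
$|\Delta_{n-1}|+|\Delta_n|\lesssim1+Q_n^{1/2}/\omega$. Comparing the
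recurrence with this map, and using $Q_n^{1/2}\le\tau+Q_n/\tau$, we obtain
$$\|(P_n,Y_n)\|_\omega\le(1+C\tau+CQ_n/\tau)\|(P_{n-1},Y_{n-1})\|_\omega.$$

On the block $2^i<n\le2^{i+1}$ use $\tau=\min(1,2^{-i}\gamma_i)$, where
$$\gamma_i=1+\Bigl(2^i\sum_{k>2^i}Q_k\Bigr)^{1/2}.$$
The sum of $\tau+Q_n/\tau$ over the block is $O(\gamma_i)$, and passing to
and from the Euclidean norm costs a factor $O(2^i)$. So the polynomial bound
holds with $g_n=C\sum_{2^i\le n}(\gamma_i+i)$. Since
$\sum2^{i(s-1)}(\gamma_i+i)^2<\infty$ and $s<1$, Young's convolution
inequality gives $\sum n^{s-2}g_n^2<\infty$.

To count eigenvalues, mark in each block its endpoints, every
$\lceil1/\tau\rceil$th site, and each site at which the running sum of $Q$
reaches a new multiple of $\tau/4$. This marks $O(\gamma_i)$ sites, and
consecutive marked sites $k<k'$ obey $(k'-k)\sum_{k<l<k'}Q_l\le\frac12$. A
sequence vanishing at $k$ and $k'$ satisfies
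$\max f_l^2\le(k'-k)\sum(f_{l+1}-f_l)^2$ on $[k,k']$. So by \eqref{form} the
compression of $J$ to $(k,k')$ has norm at most $2$.

Let $2^i\le n<2^{i+1}$ and delete the $O(g_n)$ marked rows and columns up to
$2^{i+1}$. By interlacing and \eqref{EQ},
$$\#\{j:t_j\ge t\}\le Cg_n+\E_{2^{i+1}}/t\lesssim g_n+g_n^2/(nt).$$
If $H_n>0$, take $t=H_n/n$ to conclude that $H_n\lesssim g_n$.
\end{proof}

\section{Separation of the eigenvalues}

Write $L_j=\log(1/(\nu_j\delta_j))$ and
$\beta_{ij}=|z_i-z_j|/|1-z_iz_j|$. If $E_i$ and $E_j$ have the same sign,
then
\begin{equation}\label{beta}
\beta_{ij}=\frac{\sinh(|t_i-t_j|/2)}{\sinh((t_i+t_j)/2)}
=\frac{|E_i-E_j|}{4\sinh^2((t_i+t_j)/2)}\le\frac{|t_i-t_j|}{t_i+t_j}.
\end{equation}
For opposite signs the first equality holds with $\cosh$ in place of $\sinh$.
It follows that
\begin{equation}\label{far}
\log(1/\beta_{ij})\lesssim\min(1,t_i/t_j)\qquad
\text{if }E_iE_j<0\text{ or }t_i/t_j\notin(\tfrac12,2).
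\end{equation}
Say that $j$ has \emph{level} $l\ge0$ if $2^{-l-1}<t_j/t_1\le2^{-l}$. Let
$N_l$ be the number of such $j$, and put
$\widetilde N_l=\sum_kN_k\min(1,2^{l-k})$.

\begin{lemma}\label{count}
If one of the sums
$$\sum_nn^{s-2}H_n^2,\qquad\sum_jj^st_j^{1-s},\qquad
\sum_l2^{-l(1-s)}\widetilde N_l^{1+s}$$
is finite, then all are. They are finite if \eqref{ev2} holds, and \eqref{ev}
implies \eqref{ev2}.
\end{lemma}

\begin{proof}
We have $H_n^2\asymp\sum_{j\le H_n}j$, and $j\le H_n$ exactly when
$n\ge j/t_j$. So the first two sums are comparable. An index of level $l$ is
at most $\widetilde N_l$, so the third sum controls the second.

The second sum controls $\Sigma=\sum_l2^{-l(1-s)}N_l^{1+s}$. So does
\eqref{ev2}: at least half of the eigenvalues of level $l$ share a sign, and
for these $1+\log(1/\delta_j)\gtrsim N_l$ by \eqref{beta}. In turn $\Sigma$
controls the third sum. Indeed, with $p=\frac{1-s}{1+s}\in(0,1)$, the
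sequence $2^{-pl}\widetilde N_l$ is the convolution of $2^{-pl}N_l$ with the
summable sequence $2^{-pk}\min(1,2^k)$, $k\in\mathbb Z$. The last assertion
holds because $\sup\nu_j<1$.
\end{proof}

Let $\phi_j=\nu_j^{1/2}(p_0(E_j),p_1(E_j),\dots)$ be the normalized
eigenvectors, and $\Pi_n$ the projection onto the first $n$ coordinates.

\begin{proposition}\label{necessary}
If $J\in\J_s$, then \eqref{ev} holds.
\end{proposition}

\begin{proof}
By Lemma \ref{growth}, the sums in Lemma \ref{count} are finite. We will show
that there is a constant $C$ such that, for every $n\ge1$, the inequality
\begin{equation}\label{star}
L_j\le C\bigl(nt_j+g_n+\widetilde N_l+l\bigr),\qquad l=\text{the level of }j,
\end{equation}
holds outside a set of indices on which $\sum t_j\lesssim\E_n$.

Fix $n$ and $l$, and put $t=2^{-l}t_1$ and $R=2\cosh2t-2\asymp t^2$. By
symmetry we consider only positive eigenvalues. Let
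$$I=\{i:E_i>2,\ t/4<t_i\le2t\},\qquad N=|I|\le2\widetilde N_l.$$
By \eqref{beta} and \eqref{far}, each $j\in I$ of level $l$ satisfies
\begin{equation}\label{near}
L_j\le\log\frac1{\nu_j}+\sum_{i\in I\setminus\{j\}}\log\frac R{|E_i-E_j|}
+C\widetilde N_l.
\end{equation}
Let $M_l$ be the number of eigenvalues of $J^{(n)}$ in $[2+t^2/32,\infty)$.
Then $\sum_l2^{-l}M_l\lesssim\E_n$, so it is enough to prove \eqref{star} for
all but $3M_l$ of these $j$.

\underline{Step 1}: a well-localized subfamily. Let $\eta=ct^2$ with $c$
small. If $f$ is a unit vector in the span of $\{\phi_i\}_{i\in I}$ and
$\|\Pi_nf\|\le\eta$, then $f'=(1-\Pi_n)f$ obeys
$$\langle f',(J-2)f'\rangle\ge t^2/16-2(\|J\|+2)\eta\ge t^2/32.$$
So the matrix $\Gamma=[\langle\phi_i,\Pi_n\phi_j\rangle]_{i,j\in I}$ has at
most $M_l$ eigenvalues in $[0,\eta^2]$. Thus $\Gamma\ge\eta^2\Theta$ for an
orthogonal projection $\Theta$ of rank $m\ge N-M_l$. The principal $m\times m$
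minors of $\Theta$ add up to $1$, so one of them, indexed by $S\subset I$,
is at least $2^{-N}$. The eigenvalues of this submatrix are at most $1$, hence
at least $2^{-N}$. We conclude that $|I\setminus S|\le M_l$ and
\begin{equation}\label{observe}
\|f\|^2\le2^N\eta^{-2}\|\Pi_nf\|^2\qquad
\text{for }f\in\operatorname{span}\{\phi_i:i\in S\}.
\end{equation}
If $S$ is empty there is nothing more to prove at this level.

\underline{Step 2}: a divided difference. Take
$$f=\sum_{j\in S}\nu_j^{-1/2}
\Bigl(\prod_{i\in S\setminus\{j\}}\frac R{E_j-E_i}\Bigr)\phi_j.$$
All $E_i$ with $i\in I$ lie in $(2,2+R]$, so the coordinates of $f$ are
$$f_{k+1}=\frac{R^{m-1}}{2\pi i}\oint_{|E-2|=2R}
\frac{p_k(E)\,dE}{\prod_{j\in S}(E-E_j)}.$$
By Lemma \ref{growth}, $|f_{k+1}|\le2e^{g_n+Cnt}$ for $k<n$. As the $\phi_j$
are orthonormal, \eqref{observe} gives, for every $j\in S$,
\begin{equation}\label{inS}
\frac12\log\frac1{\nu_j}+\sum_{i\in S\setminus\{j\}}\log\frac R{|E_i-E_j|}
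\lesssim nt+g_n+N+l.
\end{equation}

\underline{Step 3}: the omitted eigenvalues. Call $j\in S$ \emph{crowded} if
some closed interval centered at $E_j$ contains at least as many $E_i$ with
$i\in I\setminus S$ as with $i\in S$. Choose one such interval for each
crowded $j$, and pass to a subfamily with the same union that covers no point
more than twice. This shows that at most $2M_l$ indices are crowded. If
$j\in S$ is not crowded, then for all $r>0$
$$\#\{i\in I\setminus S:|E_i-E_j|\le r\}
\le\#\{i\in S\setminus\{j\}:|E_i-E_j|\le r\}.$$
Integrating against $dr/r$ over $(0,R)$, we see that the sum in \eqref{near}
is at most twice the sum in \eqref{inS}. This proves \eqref{star} with at
most $3M_l$ exceptions.

\underline{Step 4}: summation. Each $L_j$ is finite, because $\E_0<\infty$.
Let $n_j$ be the least $n\in\{1,2,4,\dots\}$ for which \eqref{star} holds.
Then $\sum_{n_j>2^i}t_j\lesssim\E_{2^i}$, so \eqref{two} gives
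$$\sum_jt_j^{1-s}(n_jt_j)^s\lesssim\E_0+\sum_i2^{is}\E_{2^i}<\infty.$$
Also $\sum_l2^{-l(1-s)}N_l(\widetilde N_l+l)^s<\infty$ by Lemma \ref{count}.

It remains to bound $\sum t_j^{1-s}g_{n_j}^s$. The terms with
$g_{n_j}\le\max(j,n_jt_j)$ have a finite sum, by the last display and Lemma
\ref{count}. Among the others, at most $g_n$ have $n_j=n$, and each of these
has $t_j\le g_n/n$. So they contribute at most
$\sum_i2^{i(s-1)}g_{2^i}^2<\infty$. Hence $\sum t_j^{1-s}L_j^s<\infty$.
\end{proof}

\section{Adding and removing eigenvalues}

The number $L_j$ controls where $\phi_j$ starts to decay. It is important
that the rate in the next lemma is exactly $t_j$.

\begin{lemma}\label{decay}
If $\sigma_{ess}(J)=[-2,2]$, then for all $j$ and $n\ge1$
$$\|(1-\Pi_n)\phi_j\|\le\exp\bigl(-nt_j+L_j+C(H_n+1)\bigr).$$
\end{lemma}

\begin{proof}
Let $A=1+2t_1$ and $H=\#\{i:t_i\ge Ai/n\}\le H_n$. Let $\tau=t_{H+1}$, or
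$\tau=0$ if there are only $H$ eigenvalues. Then $n\tau\le A(H+1)$, so the
claim is trivial for $j>H$. Suppose $j\le H$.

Let $d_i$ be the least odd integer with $d_it_i\ge1$. Then $d_it_i\le A$, and
$\sum_{i\le H}d_i\le AH/t_H\le n$. With $\mathcal T_d$ the Chebyshev
polynomials of the first kind, put
$$R_i(x)=1-\frac{\mathcal T_{d_i}(x/2)}{\mathcal T_{d_i}(E_i/2)},\qquad
P(x)=\mathcal T_m\Bigl(\frac x{2\cosh\tau}\Bigr)
\prod_{i\le H,\ i\ne j}R_i(x),$$
where $m\ge0$ is chosen so that $\deg P=n-1$. Then $P(E_i)=0$ for $i\le H$,
$i\ne j$, and $|P(x)|\le2^H$ for $|x|\le2\cosh\tau$. In $L^2(\nu)$ the vector
$\phi_j$ is $\nu_j^{-1/2}1_{\{E_j\}}$, and $\Pi_n$ projects onto the
polynomials of degree less than $n$. Therefore
$$\|(1-\Pi_n)\phi_j\|\le2^H\nu_j^{-1/2}|P(E_j)|^{-1}.$$

For $u\in[1,A]$ and $y>0$ we have
$|\cosh u\mp\cosh y|\gtrsim e^y|u-y|/(u+y)$, and with the lower sign the
fraction may be dropped. Taking $u=d_it_i$ and $y=d_it_j$ and using
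\eqref{beta}, we get $|R_i(E_j)|\ge c\beta_{ij}e^{d_it_j}$. Also
$\cosh t_j/\cosh\tau\ge\cosh(t_j-\tau)$, so the first factor of $P(E_j)$ has
modulus at least $\frac12e^{m(t_j-\tau)}$. Altogether
$|P(E_j)|\ge\frac12c^{H-1}\delta_je^{(n-1)t_j-n\tau}$, and the lemma follows.
\end{proof}

\begin{lemma}\label{Esum}
If $\sigma_{ess}(J)=[-2,2]$ and \eqref{ev} holds, then
$\E_0+\sum n^{s-1}\E_n<\infty$.
\end{lemma}

\begin{proof}
The sums in Lemma \ref{count} are finite, and in particular $\E_0<\infty$.
Let $\psi_j=(|E_j|-2)^{1/2}(1-\Pi_n)\phi_j$, and let $B_\pm$ be the operator
whose columns are the $\psi_j$ with $\pm E_j>2$. Then
$\pm J^{(n)}-2\le B_\pm B_\pm^*$. By min-max and the triangle inequality for
the trace norm,
$$\E_n\le\|B_+\|_1+\|B_-\|_1\lesssim\sum_jt_j\|(1-\Pi_n)\phi_j\|.$$
If $nt_j>j+4L_j$, then $j\le H_n$, and by Lemma \ref{decay} either
$nt_j\le4C(H_n+1)$ or $\|(1-\Pi_n)\phi_j\|\le e^{-nt_j/2}$. Hence
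$$\E_n\lesssim\sum_{j:\,nt_j\le j+4L_j}t_j+\frac{H_n^2}n
+\sum_jt_je^{-nt_j/2}.$$
It follows that
$\sum n^{s-1}\E_n\lesssim\sum_jt_j^{1-s}(j+L_j)^s+\sum_nn^{s-2}H_n^2<\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{split}]
In both directions \eqref{ev} holds, either by assumption or by Proposition
\ref{necessary}. So $\E_0<\infty$, and the sums in Lemma \ref{count} are
finite. One of $J$ and $J^\circ$ lies in $\J_s$, so by Theorem \ref{C0} the
series $\sum\log a_n$ converges for both, and
\begin{equation}\label{compare}
F_n(\nu)-F_n(\nu^\circ)=\log\frac{D_n(\nu)}{D_n(\nu^\circ)}-2n\sum_jt_j.
\end{equation}
The first half of \eqref{two} holds for $J$ by Lemma \ref{Esum}, and
trivially for $J^\circ$. By Proposition \ref{class}, we need only transfer
the second half from one matrix to the other.

Suppose $J\in\J_s$. The Gram matrix of $p_0,\dots,p_{n-1}$ in
$L^2(\nu^\circ)$ is $1-\sum_j\Pi_n\phi_j\otimes\Pi_n\phi_j$. Drop the terms
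with $j>H_n$, and use $\det(1-BB^*)=\det(1-B^*B)$ and Hadamard's inequality:
$$\frac{D_n(\nu^\circ)}{D_n(\nu)}
\le\det\bigl[\langle\phi_i,(1-\Pi_n)\phi_j\rangle\bigr]_{i,j\le H_n}
\le\prod_{j\le H_n}\|(1-\Pi_n)\phi_j\|^2.$$
Each factor is at most $1$ and obeys Lemma \ref{decay}, while $nt_j<j$ for
$j>H_n$. So \eqref{compare} gives
$$F_n(\nu^\circ)\le F_n(\nu)+2\sum_j\min(nt_j,\,j+L_j)+CH_n^2.$$
Since $\sum_nn^{s-2}\min(nt,y)\lesssim t^{1-s}y^s$, we conclude that
$J^\circ\in\J_s$.

Now suppose $J^\circ\in\J_s$. Let $p_k^\circ$ be orthonormal for $\nu^\circ$,
and take $g_n$ from Lemma \ref{growth} for $J^\circ$, enlarged by a constant
to absorb the normalization. With $v_j=(p_k^\circ(E_j))_{k<n}$,
$$\frac{D_n(\nu)}{D_n(\nu^\circ)}=\det\Bigl(1+\sum_j\nu_j\,v_j\otimes v_j\Bigr).$$
We split this by \eqref{submult}. Each $j\le H_n$ contributes
$\log(1+\nu_j\|v_j\|^2)\le2nt_j+Cg_n$ to the logarithm. The remaining
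positive eigenvalues lie in $(2,2+R]$, where $nR^{1/2}\lesssim H_n+1$, and
have total mass at most $1$. Apply Lemma \ref{local} in the variable
$\zeta=(E-2)/(8R)$. By Lemma \ref{growth} we may take
$\log B\lesssim g_n+H_n$, so these eigenvalues together contribute
$O((g_n+H_n)^2)$. The same goes for the negative ones. By \eqref{compare},
$$F_n(\nu)\le F_n(\nu^\circ)+C(g_n+H_n)^2,$$
and therefore $J\in\J_s$.
\end{proof}

\section{Proof of Theorem \ref{main} ($0<s<1$)}

Either condition implies $\sigma_{ess}(J)=[-2,2]$. By Proposition
\ref{split}, condition (1) holds exactly when $J^\circ\in\J_s$ and \eqref{ev}
holds. By Proposition \ref{class}, $J^\circ\in\J_s$ exactly when the
Verblunsky coefficients of $\mu$ lie in $l^2_s$. Finally, Proposition
\ref{circle} gives
\begin{equation}\label{Ws}
\sum_{n\ge1}n^{s-2}K(n,\mu)\asymp\sum_{k\ge0}(k+1)^{s-1}T_k
\asymp\sum_{l\ge0}(l+1)^s\log\frac1{1-|\alpha_l|^2}.
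\end{equation}
So $\alpha\in l^2_s$ exactly when $\nu^\circ\in\W_s$. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
Necessity and the last assertion follow from the theorem and Lemma
\ref{count}. For sufficiency take $\nu^\circ=\frac12Sz(\dt)$ and
$\nu_j=2^{-j-1}$. Then $L_j\lesssim j+\log(1/\delta_j)$, so \eqref{ev}
follows from \eqref{ev2} and Lemma \ref{count}.
\end{proof}

\section{Proof of Theorem \ref{main} ($s\ge1$)}

The case $s=1$ is the main theorem of \cite{R1}. For $s>1$ we follow the
scheme of \cite{R2}: solve the Geronimus relations near infinity, then change
finitely many rows and columns. In this range $H^{s/2}$ is an algebra
contained in the Wiener algebra, and it is stable under composition with
smooth functions. The first lemma is essentially classical (see
\cite{BG,Gol}); together with \eqref{Ws} it also justifies the description of
$\W_s$ for bounded $\log w$ given in the introduction.

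\begin{lemma}\label{bounded}
Let $s>0$ and $d\mu=w\dt$ with $\log w$ bounded. Then $\alpha\in l^2_s$ if
and only if $\log w\in H^{s/2}$. For $s>1$ and arbitrary $\mu$, we have
$\alpha\in l^2_s$ if and only if $\mu_{sing}=0$ and $\log w\in H^{s/2}$.
\end{lemma}

\begin{proof}
Let $D$ be outer with $|D|^2=w$. Projecting $1$ onto the span of the
orthonormal functions $\varphi_0D,\dots,\varphi_nD$ gives
$$\min_{\deg P\le n}\int|1-PD|^2\dt=1-e^{-T_n}.$$
So $T_n\asymp\sum_{k>n}|\widehat{D^{-1}}(k)|^2$, and $\alpha\in l^2_s$ if and
only if $D^{-1}\in H^{s/2}$. This is equivalent to $\log w\in H^{s/2}$, since
$H^{s/2}$ is preserved by harmonic conjugation, by Lipschitz maps when
$s\le1$, and by smooth maps when $s>1$.

If $s>1$, either condition in the last assertion forces $\mu_{sing}=0$ and
$\log w$ bounded. For $\alpha\in l^2_s\subset l^1$ this is Baxter's theorem
\cite{Simon}.
\end{proof}

\begin{lemma}\label{strip}
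Let $s>1$, and suppose $\widetilde J^{(k)}=J^{(l)}$ for some $k,l$. If $J$
satisfies condition (2) of Theorem \ref{main}, so does $\widetilde J$.
\end{lemma}

\begin{proof}
The essential spectrum is unchanged, and by interlacing $\widetilde J$ has
finitely many eigenvalues outside $[-2,2]$. By \eqref{forms},
$\nu^\circ=q\cdot Sz(w_0\dt)$, where $q$ is $1$, $2\pm x$ or $4-x^2$, and
$\log w_0\in H^{s/2}$. Let $G\in H^{s/2}$ be the Carath\'eodory function of
$w_0\dt$, so that $\re G=w_0$ on $\partial\D$. For $x=z+z^{-1}$ with
$z\in\D$,
$$m(x):=\int\frac{d\nu(y)}{y-x}=\omega(z)G(z)+R(x),\qquad
\omega(z)=\frac{q(x)}{z-z^{-1}},$$
where $R$ is a real rational function without poles on $[-2,2]$. The function
$\omega$ is purely imaginary on $\partial\D$, and has a simple zero or a
simple pole at each of $\pm1$.

Iterating $m=(b_1-x-a_1^2m^{(1)})^{-1}$ gives
$\widetilde m=(A_1m+B_1)/(Am+B)$, with real polynomials for which
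$A_1B-B_1A$ is a positive constant. Put
$$h=Am+B=A\omega G+(AR+B).$$
The functions $A$ and $AR+B$ have no common zero on $[-2,2]$. Taking
imaginary parts, we see that $h\ne0$ on $\partial\D\setminus\{\pm1\}$.

At $z=\pm1$ the rational function $A\omega$ has odd order and $AR+B$ has even
order, unless it vanishes identically. Let $k_\pm$ be the smaller of the two
orders. Then $h=(1-z)^{k_+}(1+z)^{k_-}h_1$, where $h_1\in H^{s/2}$ has no
zeros on $\partial\D$. If $\omega$ has a zero at $\pm1$, then
$k_\pm\in\{0,1\}$. If it has a pole, then $k_\pm\in\{-1,0\}$.

In every case $\im\widetilde m=c|h|^{-2}\im m$ again has one of the forms
\eqref{forms}. There is no singular spectrum in $(-2,2)$, since
$\widetilde m$ has continuous boundary values there. There is no mass at
$\pm2$, since $\widetilde m=O(|z\mp1|^{-1})=O(|x\mp2|^{-1/2})$.
\end{proof}

\underline{$(2)\Rightarrow(1)$}: We have $\|J^{(k)}\|\le2$ for some $k$, as
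otherwise widely separated trial vectors would produce infinitely many
eigenvalues outside $[-2,2]$. By Lemma \ref{strip}, the spectral measure of
$J^{(k)}$ has the form $q\cdot Sz(w_0\dt)$ with $\log w_0\in H^{s/2}$. Lemma
\ref{bounded} and Theorem \ref{Ger} give $J^{(k)}\in\J_s$, and hence
$J\in\J_s$.

\underline{$(1)\Rightarrow(2)$}: Write the displayed relations of Theorem
\ref{Ger} as
$$a_{n+1}^2-1=\alpha_{2n+1}-\alpha_{2n-1}+\mathcal Q_n(\alpha),\qquad
b_{n+1}=\alpha_{2n}-\alpha_{2n-2}+\mathcal Q_n'(\alpha).$$
They hold for all $n\ge N$ provided that
$$\alpha_{2n-1}=\kappa_n+\sum_{k\ge n}\mathcal Q_k(\alpha),\qquad
\alpha_{2n-2}=\lambda_n+\sum_{k\ge n}\mathcal Q'_k(\alpha)\qquad(n\ge N).$$
Consider real sequences $(\alpha_k)_{k\ge2N-2}$ in the ball of radius $\eps$
in $l^2_s$. By \eqref{tails}, the right-hand sides have Lipschitz constant
$O(\eps)$ there, uniformly in $N$. Since $\lambda,\kappa\in l^2_s$, they
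define a contraction of the ball when $\eps$ is small and $N$ is large.

Extend the fixed point by $\alpha_k=0$ for $0\le k<2N-2$, and let $\mu_1$ be
the probability measure with these Verblunsky coefficients. The Jacobi matrix
of $Sz(\mu_1)$ satisfies (2) by Lemma \ref{bounded}, and it agrees with $J$
after $N$ rows and columns are deleted. By Lemma \ref{strip}, $J$ satisfies
(2). \qed

\section{Two examples}

\begin{proof}[Proof of Proposition \ref{examples}(1)]
Let $a_n=1$ and $b_n=(-1)^nn^{-\gamma}$ with $\gamma=(3+s)/4$. Then
$\kappa=0$ and $\lambda_n=O(n^{-\gamma})$, so $\lambda\in l^2_s$ because
$s<1$. Let $x_n=P_n(4)/P_{n-1}(4)$, where the $P_n$ are the monic orthogonal
polynomials. Then $x_1=5$ and
$$x_n=4-b_n-1/x_{n-1}.$$
Hence $x_n\in[2,5]$. The recursion contracts on this interval, so
$x_n=x_\infty+O(n^{-\gamma})$. Subtracting consecutive equations shows that
$|x_{n+1}-x_n|+|x_n-x_{n-1}|\ge n^{-\gamma}$.

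By Christoffel's formula, the measure $(4-x)\,d\nu$ has
$\tilde h_n=x_{n+1}h_n$, so $\tilde a_n^2=x_{n+1}/x_n$. Therefore
$$-\tilde\kappa_n=\log\frac{x_\infty}{x_{n+1}}
+\sum_{k>n}\bigl(\tilde a_k^2-1-\log\tilde a_k^2\bigr)
\ge cn^{1-2\gamma}-Cn^{-\gamma}.$$
Since $1-2\gamma=-(1+s)/2>-\gamma$, we have $\tilde\kappa\notin l^2_s$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{examples}(2)]
Let $b_n=0$ and $\log a_n=(-1)^{n+1}n^{-\gamma}$, where
$(1+s)/2<\gamma<(3+s)/4$. Then $\lambda,\kappa'\in l^2_s$ and $J\in\J_s$, so
the Verblunsky coefficients of $\mu$ lie in $l^2_s$.

Suppose that $J^\circ$ also had $\kappa'\in l^2_s$. By \eqref{hT} the monotone
sequence $T_k$ would lie in $l^2_s$, giving $T_k=O(k^{-(1+s)/2})$. Then
$J^\circ\in\J_{s'}$ for all $0<s'<(1+s)/2$. Since $\nu^\circ\le\nu$, the
extremal property of the Christoffel function and Lemma \ref{growth} give
$$p_{2n}(0)^2\le\sum_{k\le2n}p_k^\circ(0)^2\le\exp\bigl(Cn^{(1-s')/2}\bigr).$$
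But
$$|p_{2n}(0)|=\prod_{k\le n}\frac{a_{2k-1}}{a_{2k}}\ge\exp(cn^{1-\gamma}),$$
and $1-\gamma>(1-s')/2$ when $s'$ is close to $(1+s)/2$. This is a
contradiction.
\end{proof}

\end{document}
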